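\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Swarm gradient dynamics for global optimization:\\ the sharp constant in the functional inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolte, Miclo and Villeneuve reduced the convergence of swarm gradient dynamics to a functional inequality. They proved it on the circle, for power-like penalizations of exponent $m<1/2$, and conjectured that it extends well beyond that case. We compute an exact low-temperature equivalent, prefactor included, of the best constant in the linear form of this inequality. The formula holds on compact manifolds of any dimension $d$, for every $m\in(0,1)$ and every Morse cost having a non-global local minimizer. It is the counterpart of the Eyring--Kramers formula, but the decay is polynomial and, for $d\geq2$, changes its nature at $m=1/2$ and $m=d/(d+2)$. We also determine exactly which superlinear penalizations admit a functional inequality: all of them in dimension one, but not all in higher dimension.
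\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic method for minimizing a non-convex function $U$ on a compact Riemannian manifold $M$ is only as fast as its escape from local minimizers. For simulated annealing at inverse temperature $\beta$, this speed is measured by a log-Sobolev constant. Its exponential rate of decay goes back to Holley, Kusuoka and Stroock \cite{HKS}, and its prefactor is described by the Eyring--Kramers formula, see Menz and Schlichting \cite{MS}. Our purpose is to obtain a result of this precision for the swarm methods of Bolte, Miclo and Villeneuve \cite{BMV}.

\paragraph{Swarm gradient dynamics} Given a convex function $\varphi$, these methods follow the Monge-Kantorovich gradient flow of the penalized cost $\U_\beta[\rho]=\int_M(\beta U\rho+\varphi(\rho))\,d\ell$, where $\ell$ is the Riemannian measure:
\begin{equation}\label{evol}
\partial_t\rho=\dive\big(\rho\,\na(\varphi'(\rho)+\beta_tU)\big).
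\end{equation}
Besides the Boltzmann entropy, which gives simulated annealing, the model penalization is
\[
\varphi_{m,2}(s)=\frac{s^m-1-m(s-1)}{m(m-1)}\ \text{ for } s\leq1,\qquad \varphi_{m,2}(s)=\frac{(s-1)^2}2\ \text{ for } s\geq1 ,\qquad m\in(0,1).
\]

\paragraph{The functional inequality and its constant} Convergence rests on an inequality
\begin{equation}\label{ineq}
\J[\rho]\geq c(\beta)\,\Omega(\I[\rho]),\qquad \I=\U_\beta-\min\U_\beta,\qquad \J[\rho]=\int_M|\na(\varphi'(\rho)+\beta U)|^2\rho\,d\ell .
\end{equation}
The main theorem of \cite{BMV} establishes \eqref{ineq} on the circle, for $\varphi=\varphi_{m,2}$ and $m<1/2$, with $\Omega(s)=\min(s^{3/2},s^{(1-2m)/(2-2m)})\leq s$ and $c(\beta)$ of order $\beta^{-3(2-m)/(1-2m)}$. We study the best constant in the stronger inequality where $\Omega(s)=s$:
\[
c_\star(\beta)=\sup\{c\geq0:\ \J[\rho]\geq c\,\I[\rho]\text{ for every density }\rho\}.
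\]
Theorem~\ref{main} gives an equivalent of $c_\star(\beta)$ for all $d=\dim M$ and all $m\in(0,1)$. For a Morse cost with several local minimizers, only one of which is global, it implies
\begin{equation}\label{gamma}
c_\star(\beta)=\beta^{-\gamma+o(1)},\qquad
\gamma=\begin{cases}
\frac m{1-m}&\text{if } d=1\text{ or } m\geq\frac d{d+2},\\[1mm]
\frac d{(d+2)(1-m)}&\text{if } \frac12\leq m\leq\frac d{d+2},\\[1mm]
\frac1{1-m}-\frac4{d+2}&\text{if } d\geq2\text{ and } m\leq\frac12 .
\end{cases}
\end{equation}
On the circle with $m<1/2$, the true exponent is thus smaller than $1$, whereas that of \cite{BMV} exceeds $6$. Lower bounds valid for all $C^2$ costs are given in Theorem~\ref{degen}. Finally, \cite{BMV} asks under which conditions \eqref{ineq} holds at all. Theorem~\ref{general} answers, for superlinear $\varphi$, by a necessary and sufficient condition.

\paragraph{The mechanism: evaporation of droplets} A density with a small gradient $\J$ turns out to be a union of parabolic droplets of radius about $\beta^{-1/(d+2)}$, placed at local minimizers. The cost of keeping a droplet at a non-global minimizer is a nonlinear capacity. If $d=1$ or $m\geq d/(d+2)$, this capacity is given by a variational problem on the whole of $M$. Otherwise it is concentrated near the droplet, and the energy barriers of $U$ disappear from the formula, even from its prefactor.

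\paragraph{Related works} Le and Miclo \cite{LM} obtain functional inequalities for swarm dynamics on finite sets, with $m<0$. Huang and Malik \cite{HM} treat a particular penalization at fixed temperature. Aubert \cite{Aub} avoids functional inequalities by adding a control, and records their extension beyond dimension one as open. For convex potentials, inequalities of type \eqref{ineq} are classical \cite{Otto,CJMTU}; see \cite{ACM} for recent developments. Kondratyev and Vorotnikov \cite{KV} dispense with convexity by level set arguments, for flows with a reaction term. One-dimensional escape times for nonlinear diffusions were considered in physics \cite{LAB}.

Several ideas below are borrowed. The use of capacities in metastability is that of \cite{BEGK}. Separating local inequalities in the wells from exchanges between wells is the strategy of \cite{MS}. We also use truncations in the manner of Maz'ya \cite{Maz} and an iteration in the manner of De Giorgi.

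\section{Presentation of the problem}

\subsection{The reduced cost and its gradient}

\noindent{\bf Assumption (A).} $M$ is a smooth compact connected Riemannian manifold without boundary, of dimension $d\geq1$, scaled so that $\ell(M)=1$. The function $U$ is $C^2$, nonconstant, and $\min U=0$.

\smallskip
\noindent{\bf Assumption (B).} $\varphi$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\varphi''>0$ and $\varphi(1)=\varphi'(1)=0$. Moreover $\varphi'$ maps $(0,\infty)$ onto $\R$.

\smallskip
Unless otherwise indicated, integrals are over $M$ and with respect to $\ell$. We write $[f]_s^t=(f\vee s)\wedge t$. Set
\[
\psi=(\varphi')^{-1},\qquad \Theta(s)=\int_1^s\sqrt t\,\varphi''(t)\,dt,\qquad P(s)=\int_0^st\varphi''(t)\,dt .
\]
For an integrable $\rho\geq0$, the precise meaning of $\J$ is
\[
\J[\rho]=\int|\na\Theta(\rho)+\beta\sqrt\rho\,\na U|^2\ \text{ if }\Theta(\rho)\in H^1(M),\qquad \J[\rho]=+\infty\ \text{ otherwise.}
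\]
We call $h=\varphi'(\rho)+\beta U\in[-\infty,\infty)$ the \emph{potential} of $\rho$. If $\J[\rho]<\infty$, the chain rule shows that $h\vee k\in H^1$ for all $k\in\R$, and that $\J[\rho]=\int_{\{\rho>0\}}\rho|\na h|^2$.

The minimizer of $\U_\beta$ among probability densities is $\mu=\psi(k^*-\beta U)$, where $k^*$ is the constant giving mass one \cite[Section 2.3]{BMV}. For $k\in\R$ and $\nu=\psi(k-\beta U)$, put
\[
D(h,k)=\int_k^h(t-k)\psi'(t-\beta U)\,dt=\varphi(\rho)-\varphi(\nu)-\varphi'(\nu)(\rho-\nu)\geq0 .
\]
Since $\partial_kD=\nu-\rho$, every probability density satisfies
\begin{equation}\label{Imin}
\I[\rho]=\int D(h,k^*)=\min_k\int D(h,k).
\end{equation}

\subsection{Level set inequalities}

Let $B$ be a small ball of radius $R$ (or an ellipsoid of fixed shape and size $R$), or let $B=M$ and $R=1$. We use the Poincar\'e and Faber--Krahn inequalities in the form
\begin{align}
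\int_Bf^2&\leq CR^2\frac{\ell(B)}{\ell(B\cap\{f=0\})}\int_B|\na f|^2,\tag{P}\label{P}\\
\int_Bf^2&\leq C\,\ell(B\cap\{f\neq0\})^{2/d}\int_B|\na f|^2\quad\text{if $f$ vanishes on half of $B$}.\tag{FK}\label{FK}
\end{align}
We also use the Sobolev and Trudinger embeddings \cite{Maz}: if $\|f\|_{H^1(M)}\leq1$, then
\begin{equation}
\|f\|_\infty\leq C\ \ (d=1),\qquad \int e^{cf^2}\leq C\ \ (d=2),\qquad \|f\|_{2d/(d-2)}\leq C\ \ (d\geq3).\tag{S}\label{S}
\end{equation}

\begin{lem}[Removing the drift]\label{level}
Let $\sigma\geq0$ be integrable, with $\J[\sigma]<\infty$. For $0\leq s<s'\leq\infty$,
\begin{equation}\label{lev1}
\int_{\{s<\sigma<s'\}}\big(|\na\Theta(\sigma)|^2+\beta^2\sigma|\na U|^2\big)\leq\J[\sigma]+C\beta\int\big(P(\sigma\wedge s')-P(s)\big)_+ .
\end{equation}
If $s>0$ and $v=\ell(\sigma>s)\leq1/2$, then $f_s=(\Theta(\sigma)-\Theta(s))_+$ satisfies
\begin{equation}\label{lev2}
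\|\na f_s\|_2^2\leq2\J[\sigma]+C\beta^2v^{2/d}\int_{\{\sigma>s\}}\sigma .
\end{equation}
Here $C$ depends only on $M$ and $U$.
\end{lem}

\begin{proof}
Let $0<s<s'<\infty$ and expand the square defining $\J$ on $\{s<\sigma<s'\}$. The cross term is $2\beta\int\na P([\sigma]_s^{s'})\cdot\na U$. Integrating it by parts gives \eqref{lev1}, and the limiting cases follow by monotone convergence. Next, $(P(\sigma)-P(s))_+\leq\sqrt\sigma f_s$. By \eqref{FK}, the last term of \eqref{lev1} is therefore at most $C\beta v^{1/d}\|\na f_s\|_2(\int_{\{\sigma>s\}}\sigma)^{1/2}$. Young's inequality gives \eqref{lev2}.
\end{proof}

\section{The sharp functional inequality on compact manifolds}

In this section $\varphi=\varphi_{m,2}$ with $m\in(0,1)$, and
\[
p=\frac1{1-m}>1,\qquad r=\beta^{-1/(d+2)},\qquad a=r^{-d}=\beta r^2 .
\]
Thus $\psi(s)=(1-s/p)^{-p}$ for $s\leq0$ and $\psi(s)=1+s$ for $s\geq0$. The numbers $r$ and $a$ are the orders of the radius and of the height of a droplet.

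\subsection{Main theorem}

A \emph{trap} is a local minimizer of $U$ which is not global. At a critical point $z$, set $Q_z(y)=\frac12\operatorname{Hess}_zU(y,y)$ for $y\in T_zM\simeq\R^d$. If $z$ is a nondegenerate local minimizer, let $\omega_z(t)$ be the Lebesgue measure of $\{Q_z<t\}$. The droplet $(b-Q_z)_+$ has mass $\int_0^b\omega_z(t)\,dt$, which is proportional to $b^{(d+2)/2}$. We denote by $b_z$ the level $b$ for which this mass is one.

\paragraph{The constant of a trap} Write $\cE(V)=\int(U-V)^{-p}|\na V|^2$, the integrand being zero where $\na V=0$. Three capacities are needed.
\begin{itemize}
\item $\mathcal C_z$ is the infimum of $\cE(V)$ over Lipschitz functions $V$ with $V=U(z)$ near $z$ and $V<U$ on $M\setminus\{z\}$.
\item For $p>2$, $\Gamma(Q,b)$ is the infimum of $\int_{\{-\infty<v<b\}}(Q-v)^{-p}|\na v|^2dy$ over functions $v:\R^d\to[-\infty,b]$ equal to $b$ near $\{Q\leq b\}$ and to $-\infty$ outside a bounded set, with $v\vee t\in H^1_{\rm loc}$ for all $t\in\R$. It is finite: take $v=b+1-\chi^{-2/(p-2)}$ with a cutoff $\chi$.
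\item For $d\geq3$, $\capa A=\inf\{\int_{\R^d}|\na f|^2dy: f\in C_c^\infty,\ f\geq1\text{ on }A\}$ is the Newtonian capacity.
\end{itemize}
Define $\kappa=\kappa(\beta)$, and $K_z$ for a nondegenerate trap $z$, according to five regimes:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
&\text{range}&\kappa&K_z\\ \hline
\text{(a)}&d=1\text{ or }m\geq\frac d{d+2}&1&\mathcal C_z\\
\text{(b)}&\frac12<m<\frac d{d+2}&r^{d+2-2p}&\Gamma(Q_z,b_z)\\
\text{(c)}&m=\frac12,\ d\geq3&r^{d-2}\ln^2r&4\capa\{Q_z\leq b_z\}\\
\text{(d)}&m<\frac12,\ d\geq3&r^{d-2}&4(2-p)^{-2}\,U(z)^{2-p}\capa\{Q_z\leq b_z\}\\
\text{(e)}&m<\frac12,\ d=2&1/|\ln r|&8\pi(2-p)^{-2}\,U(z)^{2-p}
\end{array}
\]
The thresholds $m=1/2$ and $m=d/(d+2)$ correspond to $p=2$ and $p=(d+2)/2$.

\paragraph{The constant of the global minimizers} Suppose that the global minimizers $z_1,\dots,z_n$ are nondegenerate. If $n=1$ or $p\leq(d-2)/2$, set $K_0=+\infty$. Otherwise, $K_0$ is the infimum of $\cQ(b)/\cF(b)$ over the nonconstant vectors $b\in\cB$, where
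\begin{gather*}
\cB=\Big\{b\in\R_+^n:\sum_j\int_0^{b_j}\omega_{z_j}(t)\,dt=1\Big\},\qquad \cF(b)=\min_{k}\sum_j\int_k^{b_j}(t-k)\,\omega_{z_j}(t)\,dt,\\
\cQ(b)=\inf\Big\{\int U^{-p}|\na f|^2:\ f\text{ Lipschitz},\ f=b_j\text{ near }z_j\text{ for all }j\Big\}.
\end{gather*}
The minimum in $\cF$ is attained in $[\min b,\max b]$, and $\sqrt\cQ$ is a seminorm vanishing on constant vectors. Finally, put
\[
\lambda=\lambda(\beta)=p^p\beta^{1-p}\kappa,\qquad \lambda_0=p^p\beta^{-p}a .
\]

\begin{theorem}[An Eyring--Kramers formula for swarms]\label{main}
Assume {\rm(A)}, let $m\in(0,1)$, and let $U$ be a Morse function with at least one trap. Then $K_z\in(0,\infty)$ for every trap $z$, $K_0>0$, and as $\beta\to\infty$,
\[
c_\star(\beta)\sim\min\Big\{\lambda\min_{z\ {\rm trap}}\frac{K_z}{U(z)},\ \lambda_0K_0\Big\}.
\]
\end{theorem}

\begin{theorem}[Without the Morse assumption]\label{degen}
Assume {\rm(A)}, and let $m\in(0,1)$ and $\eps>0$. There is $c>0$ such that, for $\beta$ large enough:
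\begin{itemize}
\item[(i)] $\J[\rho]\geq c\lambda\,\I[\rho]$ whenever $\I[\rho]\geq\eps\beta$;
\item[(ii)] $c_\star(\beta)\geq c\min(\lambda,\lambda_0K_0)$ if the global minimizers are nondegenerate;
\item[(iii)] $c_\star(\beta)\geq c\beta^{-p}$ in all cases.
\end{itemize}
\end{theorem}

\begin{remark}[On the constants]
Let $d=3$ and $m<1/2$. If a Morse cost has one global minimizer and one trap $z$, with Hessian $\eta\,\mathrm{Id}$ at $z$, the formula reads
\[
c_\star(\beta)\sim\frac{16\pi p^p}{(2-p)^2}\Big(\frac{15}{4\pi\eta}\Big)^{1/5}U(z)^{1-p}\,\beta^{4/5-p}.
\]
The rough bound (iii) is a by-product of the proof. We record it because it applies to every cost allowed in \cite{BMV}.
\end{remark}

\subsection{Some estimates}

We consider a sequence of pairs $(\beta,\rho)$, where $\beta\to\infty$ and $\rho$ is a probability density with $\J=\J[\rho]<\infty$. The index is omitted, estimates hold for large indices, and subsequences are extracted freely. The constants $c,C>0$ do not depend on the index. Near a nondegenerate critical point $z$ we use normal coordinates $x$, in a fixed ball $B_z$ on which $|\na U|\geq c|x|$. If $z$ is a local minimizer, we also require $U-U(z)\asymp|x|^2\asymp x\cdot\na U$ on $B_z$. These balls are taken disjoint, and $B(R)$ denotes $\{|x|<R\}$.

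Set $V=h/\beta$ and $E=\J/(p^p\beta^{2-p})$, so that $E/\kappa=\J/(\beta\lambda)$. The form of $\psi$ gives
\begin{equation}\label{E}
E\geq\int\frac{|\na V|^2}{(p/\beta+(U-V)_+)^p}.
\end{equation}

\begin{lem}[A priori bounds]\label{apriori}
With $A=a+\J/\beta$, we have
\[
\int\rho^2\leq CA,\quad\int\rho^3\leq CaA,\quad\int\big(|\na\Theta(\rho)|^2+\beta^2\rho|\na U|^2\big)\leq C\beta A,\quad \I\leq\beta\int U\rho+CA .
\]
In particular, $\J=O(\I)$ implies $\I=O(\beta)$. Moreover, for fixed $\eps>0$,
\begin{equation}\label{vol}
\ell(V>\eps)\leq CE\qquad\text{and}\qquad \ell(V>\eps)\leq\begin{cases}0&\text{if }d=1\text{ and }E\leq c,\\ Ce^{-c/E}&\text{if }d=2,\\ CE^{d/(d-2)}&\text{if }d\geq3.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
As $\ell(\rho>a)\leq r^d$, \eqref{lev2} and \eqref{FK} give $\|f_a\|_2^2\leq Cr^2(\J+\beta a)=CaA$. On $\{\rho>2a\}$ we have $2a\rho^2\leq\rho^3\leq Cf_a^2$, whence the first two bounds. Since $P(s)+\varphi(s)\leq C(1+s^2)$, the third follows from \eqref{lev1} and the fourth from $\I\leq\U_\beta$.

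By \eqref{E}, $f=[V]_{\eps/2}^\eps-\eps/2$ satisfies $\|\na f\|_2^2\leq CE$. On $\{U<\eps/4,\ f>0\}$ we have $\rho\geq\beta\eps/4$, so the volume of this set tends to zero. Hence $f$ vanishes on a set of volume at least $c$, and \eqref{vol} follows from \eqref{P} and \eqref{S}.
\end{proof}

\begin{lem}[Droplets]\label{droplet}
Assume $\J=O(\beta)$ and let $z$ be a nondegenerate critical point. Along a subsequence, $\sigma_\beta(y)=\rho(ry)/a$ converges in $L^1_{\rm loc}(\R^d)$ to some $\sigma$, and $\int_{B_z}\rho\to\int_{\R^d}\sigma\,dy$. If $z$ is a local minimizer, then $\sigma=(b-Q_z)_+$ for some level $b\geq0$; otherwise $\sigma=0$. If $U(z)=0$ and $b=0$, then $\int_{B_z}(\varphi(\rho)+\beta U\rho)=o(a)$.
\end{lem}

\begin{proof}
Note that $\Theta(s)=\frac23(s^{3/2}-1)$ for $s\geq1$, and that $a^3r^{d-2}=\beta a$. By Lemma~\ref{apriori} and \eqref{P}, $(\sigma_\beta\vee a^{-1})^{3/2}$ is bounded in $H^1_{\rm loc}$, which gives compactness. The bound $\int_{B_z}\rho|x|^2\leq Cr^2$ gives convergence of the mass.

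Since $\J=o(\beta a)$, the limit satisfies $\frac23\na\sigma^{3/2}=-\sqrt\sigma\,\na Q_z$. Thus $\na(\sigma\vee\eps)=-1_{\{\sigma>\eps\}}\na Q_z$ for all $\eps>0$, and $\sigma$ is locally Lipschitz. On each component of $\{\sigma>0\}$ we have $\sigma=b-Q_z$ for a constant $b$, and by continuity this component is a component of $\{Q_z<b\}$. If $Q_z$ has a negative eigenvalue, this contradicts $\int\sigma\,dy\leq1$. If $Q_z$ is positive, every such component contains $0$, so there is at most one.

In the last case, $\int_{B_z}\rho^2\leq(\int_{B_z}\rho)^{1/2}(\int\rho^3)^{1/2}=o(a)$, which handles $\varphi(\rho)$. The divergence theorem gives $\int_{B_z}\dive(P(\rho)x)\,dx\geq0$. As $\na P(\rho)=\rho\na h-\beta\rho\na U$, we get $c\beta\int_{B_z}U\rho\leq\int_{B_z}P(\rho)+r\sqrt\J=o(a)$.
\end{proof}

\paragraph{Little mass has a high potential} The next lemma is where $\kappa$ appears. It uses no nondegeneracy of $U$.

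\begin{lem}[Evaporation]\label{escape}
Assume that $\xi=\J/(\beta\lambda)\to0$. Then $\int_{\{h>\delta\beta\}}\rho=o(\xi)$ for every $\delta>0$.
\end{lem}

\begin{proof}
Let $\sigma$ be the function with potential $\min(h,2h-\delta\beta)\vee(-\delta\beta/2)$. It equals $\rho$ on $\{h\geq\delta\beta\}$, it is at most $\rho$ on $\{h>\delta\beta/4\}$, and its potential is constant elsewhere. Hence $\J[\sigma]\leq4\J$. Put $v(s)=\ell(\sigma>s)$ and $s_0=\psi(-\delta\beta/2)\asymp\beta^{-p}$. Since $U\geq0$, we have $\{\sigma>s_0\}\subset\{V>\delta/4\}$. So $v(s_0)$ obeys the bounds \eqref{vol}, where $E=\xi\kappa\leq C\xi$.

\smallskip
\emph{Step 1: there is $s_*\to0$ such that $v(s_*)\leq C\xi r^d$.} If $d=1$ or $p<2$, this follows from \eqref{vol} with $s_*=s_0$.

If $p=2$ and $d\geq3$, take $s_*=(\beta r)^{-2}$. Here $\Theta(s)=\ln s$ and $P(s)=2\sqrt s$ for $s\leq1$. By \eqref{lev1} and \eqref{S},
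\[
v(s_*)^{1-2/d}\ln^2r\leq C\big(E+v(s_0)/r\big)\leq CE\big(1+E^{2/(d-2)}/r\big)\leq CE,
\]
which gives the claim.

In the remaining cases, $\kappa=\min(1,r^{d+2-2p})$. Let $s_j=2^js_0$, define $R_j$ by $s_j=(\beta R_j^2)^{-p}$, and put $y_j=v(s_j)/R_j^d$. Then $R_0\asymp1$ and $y_0\leq C_0\xi$ for some $C_0$. As long as $R_j\geq r$, we have $s_{j+1}\leq2a^{-p}\leq1$, and \eqref{lev1} and \eqref{FK} give
\[
s_j^{2m-1}v(s_{j+1})\leq Cv(s_j)^{2/d}\big(\J+\beta s_j^mv(s_j)\big).
\]
Since $\beta s_j^{1-m}=R_j^{-2}$ and $\beta s_j^m=\beta^{2-p}R_j^{2-2p}$, this reads
\[
y_{j+1}\leq Cy_j^{2/d}\big(ER_j^{2p-2-d}+y_j\big)\leq Cy_j^{2/d}(\xi+y_j).
\]
For small $\xi$, induction gives $y_j\leq C_0\xi$ up to the first $j$ with $R_j<r$. Take $s_*=s_j$ for this $j$.

\smallskip
\emph{Step 2: from volume to mass.} Let $v=v(1)\leq C\xi r^d$ and $q=\int_{\{\sigma>1\}}\sigma$. By H\"older's inequality, \eqref{FK} and \eqref{lev2},
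\[
q^3\leq Cv^2\big(v+\|f_1\|_2^2\big)\leq C\big(v^3+v^{2+2/d}\J+\beta^2v^{2+4/d}q\big)\leq o(\xi^3)+C\xi^{2+4/d}q,
\]
where we used $\J\leq C\beta\xi$. Hence $q=o(\xi)$. The mass to be estimated is at most $s_*\ell(V>\delta)+v(s_*)+q=o(\xi)$.
\end{proof}

\paragraph{An upper bound for the reduced cost} Fix $\delta\in(0,1/2)$ and put $\bar h=[h]_{-2\beta}^{\delta\beta}$. By \eqref{E},
\begin{equation}\label{hbar}
\int|\na\bar h|^2\leq C\beta^p\J .
\end{equation}

\begin{lem}[Reduction to the bottom of $U$]\label{reduce}
If $\J=o(\beta\lambda)$ then, uniformly in $k\in[-\beta,\delta\beta]$,
\[
\I\leq\int_{\{U<2\delta\}}D(\bar h,k)+C\beta^{-1-p}\int(\bar h-k)^2+o(\J/\lambda).
\]
\end{lem}

\begin{proof}
We use \eqref{Imin}. On $\{h>\delta\beta\}$, which contains $\{\rho>\beta\}$, we have $D(h,k)\leq(h-k)\rho\leq(C\beta+\rho)\rho$. By \eqref{lev2},
\[
\int_{\{\rho>2\beta\}}\rho^2\leq C\beta^{-1}\|f_\beta\|_2^2\leq C\J+C\beta\int_{\{\rho>\beta\}}\rho .
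\]
By Lemma~\ref{escape} and because $\lambda\to0$, the set $\{h>\delta\beta\}$ thus contributes $o(\J/\lambda)$. On $\{h<-2\beta\}$ we have $D(h,k)-D(\bar h,k)\leq C\beta^{1-p}\leq C\beta^{-1-p}(\bar h-k)^2$. Finally, on $\{U\geq2\delta\}$ we have $\psi'(t-\beta U)\leq C\beta^{-1-p}$ for $t\leq\delta\beta$.
\end{proof}

\begin{lem}[A local inequality]\label{well}
In Lemma~\ref{droplet}, assume $U(z)=0$ and $b>0$. Fix $\theta>0$ such that $Q_z(y)\leq b/4$ for $|y|\leq\theta$, and let $k$ be a median of $h$ on $B'=B(\theta r)$. Then $k/a\to b$ and $\int_{B_z}D(\bar h,k)\leq C\J$.
\end{lem}

\begin{proof}
By Lemma~\ref{droplet}, $h(ry)/a\to b$ in measure on $\{|y|<\theta\}$. So $k/a\to b$, and $\beta U\leq k/2$ on $B'$. Write $D=D(\bar h,k)$, $\bar\rho=\psi(\bar h-\beta U)$ and
\[
G=\int_k^{\bar h}(t-k)\psi(t-\beta U)\,dt .
\]
As $\psi'\leq\psi$, we have $G\geq D$.

On $B'$, the function $f=(\bar h\vee\frac34k)^{3/2}-k^{3/2}$ has median zero and satisfies $|\na f|^2\leq C\rho|\na h|^2$. Moreover $G\leq Cf^2$. Indeed, if $\bar h\geq\frac34k$ then $G\leq(\bar h-k)^2(\bar h\vee k)\leq f^2$. Otherwise $G\leq\int_{-2\beta}^k(k-t)\psi(t)\,dt\leq C(k^3+\beta)\leq Ck^3$, because $a^3\geq\beta$. By \eqref{P}, $\int_{B'}G\leq Cr^2\J$.

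Let $w=\min(1,(\theta r/|x|)^d)$. The Euclidean divergence of the field $wx$ is $d\,1_{B'}$, and $\na G=(\bar h-k)\bar\rho\,\na\bar h-\beta D\,\na U$. Since $\int_{B_z}\dive(Gwx)\,dx\geq0$,
\[
c\beta\int_{B_z}Dw|x|^2\leq\int_{B'}G+\sqrt\J\Big(\int_{B_z}(\bar h-k)^2\bar\rho\,w|x|^2\Big)^{1/2}.
\]
Now $D=\int_k^{\bar h}(\bar\rho-\psi(t-\beta U))\,dt$, and $(\ln\psi)'\geq c/\beta$ on $[-C\beta,C\beta]$. Therefore $(\bar h-k)^2\bar\rho\leq C\beta D$, and $\beta\int_{B_z}Dw|x|^2\leq C\J$. To conclude, observe that $\beta w|x|^2\geq c\beta\min(r^2,r^d)\geq c$ on $B_z\setminus B'$.
\end{proof}

\begin{pro}[Densities that avoid the traps]\label{bottom}
Assume that the global minimizers are nondegenerate. Then $K_0>0$ and, if $\J=o(\beta\lambda)$,
\[
\I\leq(1+o(1))\frac\J{\lambda_0K_0}+o\Big(\frac\J\lambda\Big).
\]
\end{pro}

\begin{proof}
Write $B_j$, $\omega_j$ for $B_{z_j}$, $\omega_{z_j}$. Let $t$ stay in a bounded set. For $|x|\geq Cr$ we have $\psi'(at-\beta U)\leq Ca^{-p-1}=o(r^d)$ on $B_j$. By rescaling, $\int_{B_j}\psi'(at-\beta U)=r^d(\omega_j(t)+o(1))$, and the convergence is uniform by monotonicity in $t$. Hence, for $k,k'=O(a)$,
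\begin{equation}\label{DD}
\int_{B_j}D(k',k)=a\int_{k/a}^{k'/a}(t-k/a)\,\omega_j(t)\,dt+o\big(r^d(k'-k)^2\big).
\end{equation}

\emph{Step 1: reduction to $n$ numbers.} Choose $\delta$ with $\{U<2\delta\}\subset\bigcup B_j$. By Lemma~\ref{escape}, the mass outside $\bigcup B_j$ tends to zero. The levels $b_j$ of Lemma~\ref{droplet} thus form a vector $b\in\cB$. Let $k_j$ be a median of $h_+$ on the ball of radius $\theta_jr$ about $z_j$. If $b_j>0$, $\theta_j$ is as in Lemma~\ref{well}. If $b_j=0$, we let $\theta_j\to0$ so slowly that $\theta_j\geq1/\ln\beta$ and $\int_{B_j}\rho=o(\theta_j^d)$. As $h\leq\rho+\beta U$, in both cases $k_j/a\to b_j$.

Let $\mathbf k=(k_j)$, $k_-=\min k_j$, $k_+=\max k_j$, $\tau=k_+-k_-$, and take $k\in[k_-,k_+]$. We claim that
\begin{equation}\label{claim}
\int_{B_j}D(\bar h,k)\leq\int_{B_j}D(k_j,k)+o(r^d\tau^2)+o(\J/\lambda).
\end{equation}
Suppose $b_j>0$. The function $D(\bar h,\cdot)-D(k_j,\cdot)$ is affine, and $D\geq0$. Comparing its values at $k$, $k_j$ and $k_j+\eps(k_j-k)$ gives
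\[
D(\bar h,k)-D(k_j,k)\leq(1+\eps^{-1})D(\bar h,k_j)+\eps^{-1}D\big(k_j,k_j+\eps(k_j-k)\big).
\]
Take $\eps=\sqrt\lambda$ and apply Lemma~\ref{well} and \eqref{DD}. Suppose now $b_j=0$, so that $r^d\tau^2\asymp a$. The Legendre transform of $\varphi$ is at most $s_++s_+^2/2$, and $k\geq0$. Thus
\[
D(\bar h,k)\leq D(h,k)\leq\varphi(\rho)+\beta U\rho+(k-\beta U)_++\tfrac12(k-\beta U)_+^2 .
\]
By Lemma~\ref{droplet}, the integral over $B_j$ is at most $a\int_0^{k/a}(k/a-t)\omega_j(t)\,dt+o(a)$. This proves \eqref{claim}.

Each of $(\bar h-k)_\pm$ vanishes on a set of volume at least $r^{d+o(1)}$. By \eqref{P} and \eqref{hbar}, the middle term in Lemma~\ref{reduce} is $O(\J)$. Optimizing in $k$, we obtain
\begin{equation}\label{IF}
\I\leq a\cF(\mathbf k/a)+o(r^d\tau^2)+o(\J/\lambda)\leq Cr^d\tau^2+o(\J/\lambda).
\end{equation}
This settles the case $n=1$, where $\tau=0$.

\smallskip
\emph{Step 2: bounding $\tau$.} Let $f\in H^1$, let $s\leq R$, and let $e$ be a median of $f$ on $B(s)$. The means of $f$ on $B(t)$ and $B(t/2)$ differ by at most $C(t^{2-d}\int_{B(t)}|\na f|^2)^{1/2}$. Sum over $t=R,R/2,\dots$ down to $s$. The Cauchy--Schwarz inequality and \eqref{P} give
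\begin{equation}\label{chain}
R^{-d}\int_{B(R)}(f-e)^2\leq C\int_{s/2}^Rt^{2p+1-d}\,dt\int_{B(R)}(s+|x|)^{-2p}|\na f|^2 .
\end{equation}
Apply this on each $B_j$, with $s=\theta_jr$, to $f=[h]_{k_-}^{k_+}$. By \eqref{E}, this function satisfies
\begin{equation}\label{fU}
\int(p/\beta+U)^{-p}|\na f|^2\leq p^{-p}\beta^p\J .
\end{equation}
Together with the Poincar\'e inequality on $M$, we get $\tau^2\leq C\beta^p\J$ if $p>(d-2)/2$, and $\tau^2\leq r^{2p+2-d-o(1)}\beta^p\J$ otherwise. In the latter case $\lambda r^d\tau^2\leq r^{2p+2-\max(4,2p)-o(1)}\J=o(\J)$, and \eqref{IF} concludes.

\smallskip
\emph{Step 3: the case $n\geq2$, $p>(d-2)/2$.} The same argument with $s\to0$ gives $\cQ(b')\geq c(\max b'-\min b')^2\geq c\cF(b')$ for $b'\in\cB$. So $0<K_0<\infty$. If $\tau^2=o(\beta^p\J)$, then \eqref{IF} suffices. We may thus assume $\tau^2\asymp\beta^p\J>0$.

By \eqref{fU}, $(f-k_-)/\tau$ converges weakly in $H^1$ to some $g$ with
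\[
\int U^{-p}|\na g|^2\leq\liminf p^{-p}\beta^p\J/\tau^2 .
\]
Let $e_j=\lim(k_j-k_-)/\tau$. Passing to the limit in \eqref{chain} shows that the medians of $g$ on small balls about $z_j$ tend to $e_j$. Applying \eqref{chain} to $g$ itself, with $s\to0$, gives $\int_{B(R)}(g-e_j)^2=o(R^{2p+2})$ as $R\to0$. A cutoff on $B(R)\setminus B(R/2)$ therefore makes $g$ equal to $e_j$ near $z_j$ at a vanishing cost. After mollification we get $\cQ(e)\leq\int U^{-p}|\na g|^2$. Consequently $\cQ(\mathbf k)\leq(1+o(1))p^{-p}\beta^p\J$.

In view of \eqref{IF}, it remains to check that $K_0\cF(\mathbf k/a)\leq\cQ(\mathbf k/a)+o(\tau^2/a^2)$. If $b$ is nonconstant, this follows by continuity. Otherwise all $b_j$ are positive, and adding a constant $o(1)$ to $\mathbf k/a$ puts it in $\cB$. This leaves $\cQ$ unchanged and, the $\omega_j$ being continuous, changes $\cF$ by $o(\tau^2/a^2)$.
\end{proof}

\paragraph{A lower bound for the gradient near a trap} Let $E_z$ be the integral in \eqref{E} restricted to $B_z$, and let $\cE_z$ be the integral $\cE$ restricted to $B_z$.

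\begin{pro}[The cost of a droplet]\label{trap}
Assume $E=O(\kappa)$. Let $z$ be a nondegenerate trap with $\int_{B_z}\rho\to q>0$. In regime {\rm(a)}, $\liminf E\geq K_z$. In the other regimes, $\liminf E_z/\kappa\geq qK_z$.
\end{pro}

\begin{proof}
Write $u=U(z)$ and $Q=Q_z$. The droplet at $z$ has level $b^*=b_zq^{2/(d+2)}$. Fix a small $\eta>0$, and set $b=b^*-6\eta$ and $t=u+br^2$. We let $\eta\to0$ at the end.

\smallskip
\emph{Step 1: filling the holes of the droplet.} Let $Z'=\{Q\leq(b+\eta)r^2\}$ and $Z=\{Q<(b+2\eta)r^2\}$. By Lemma~\ref{droplet}, the function $[(h-\beta u)/a]_{b+4\eta}^{b+5\eta}$ equals $b+5\eta$ on half of $Z$. Wherever its gradient is nonzero in $Z$, we have $\rho\geq\eta a$. So \eqref{P} gives
\[
\ell(Z\cap\{V<t\})\leq Cr^2\J/a^3 .
\]
Let $\chi$ be a cutoff equal to $0$ on $Z'$ and to $1$ outside $Z$, with $|\na\chi|\leq C/r$. The function $W=t+r^2-r^2(1+t/r^2)^\chi$ equals $t$ on $Z'$ and $0$ outside $Z$. As $U-t\geq cr^2$ on $B_z\setminus Z'$,
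\[
(U-W)^{-p}|\na W|^2\leq Cr^{-2}\max(1,r^{4-2p})\ln^2\beta .
\]
The integral of this over $Z\cap\{V<t\}$ is at most $CE\max(\beta^{2-p},a^{2-p})a^{-3}\ln^2\beta$, which is $o(\kappa)$ because $a^3\geq\beta$. Since moreover $p/\beta=o(r^2)$, the function $V_1=[V]_0^t\vee W$ satisfies
\[
0\leq V_1\leq t,\qquad V_1=t\text{ on }Z',\qquad\cE_z(V_1)\leq E_z+o(\kappa).
\]

\emph{Step 2: regime {\rm(a)}.} Let now $\chi$ be a fixed cutoff, zero near $z$ and equal to $1$ near $M\setminus B_z$. For $\eps>0$, set $V_2=V_1\wedge u-\eps\chi$. Let $V_3=V_2$ on $B_z$ and $V_3=V_2\wedge(U-\eps/2)$ elsewhere; the two expressions agree near $\partial B_z$. Then $V_3\in H^1\cap L^\infty$, $V_3=u$ near $z$, and $U-V_3$ is bounded below by a positive constant outside any neighbourhood of $z$. By mollification, $\mathcal C_z\leq\cE(V_3)$.

On the support of $\na\chi$ we have $U-V_2\geq c$, so $\cE_z(V_3)\leq E_z+C\eps+o(1)$. Outside $B_z$, wherever $V_3=V_2$ and $\na V_2\neq0$, we have $V_3=V-\eps$ and $U-V_3\geq(U-V)_++\eps/2$. By \eqref{E}, this region contributes at most $E-E_z$. Where $V_3<V_2$, we have $\rho\geq\beta\eps/2$, so this region has volume $o(1)$ and contributes $o(1)$. Hence $\mathcal C_z\leq E+C\eps+o(1)$.

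\smallskip
\emph{Step 3: regime {\rm(b)}.} Put $w=u-V_1$, and fix a small $R_0$ and a large integer $L$. For some $R\in\{2^{-i}R_0:1\leq i\leq L\}$, the contribution $e$ of $\{R^2<w<4R^2\}$ to $\cE_z(V_1)$ is at most $C\kappa/L$. By \eqref{vol}, $\ell(w<4R^2)\to0$. Then \eqref{P}, applied to $4R^2-[w]_{2R^2}^{4R^2}$, gives
\[
\ell(B(R)\cap\{w<2R^2\})\leq CR^{2p-2}e .
\]
Let $F(s)=s$ for $s\leq R^2$, let $F(s)=R^2(2-s/R^2)^{-2/(p-2)}$ for $R^2<s<2R^2$, and let $F=+\infty$ beyond. On the middle range, $F^{-p}F'^2=CR^{-2p}$. Let $\zeta$ equal $-R^2$ on $B(R/2)$ and $3R^2$ outside $B(R)$, with $|\na\zeta|\leq CR$. Define $V_2=u-F(w\vee\zeta)$, which equals $t$ on $Z'$ and $-\infty$ outside $B(R)$.

We compare energy densities on $\{V_2>-\infty\}$. Where $w\geq\zeta$, the density of $V_2$ equals that of $V_1$ if $w\leq R^2$, and is at most $C$ times that of $V_1$ otherwise. Where $w<\zeta$, it is at most $CR^{2-2p}$, and $w<2R^2$. So $\cE(V_2)\leq\cE_z(V_1)+Ce$, with $C$ independent of $R$.

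On $B(R_0)$ we have $U-u\leq(1+\eps)Q$, and the metric is Euclidean up to an error $\eps$, where $\eps\to0$ as $R_0\to0$. Testing $\Gamma$ with $v(y)=(V_2(ry)-u)/r^2$ yields
\[
(1-C\eps)\,\Gamma((1+\eps)Q,b)\leq\liminf E_z/\kappa+C/L .
\]
By scaling, $\Gamma(\alpha Q,b)=\alpha^{1-d/2}b^{1+d/2-p}\,\Gamma(Q,1)$. Thus $\liminf E_z/\kappa\geq q^{1-2p/(d+2)}K_z\geq qK_z$.

\smallskip
\emph{Step 4: regimes {\rm(c)}, {\rm(d)}, {\rm(e)}.} Take $R=r\ln^3\beta$ if $d\geq3$, and $R=(\ln\beta)^{-1/3}$ if $d=2$. For fixed $\eps\in(0,u)$, \eqref{vol} gives $\ell(V_1>\eps)=o(R^d)$. Choose $C_1$ with $U\leq u+C_1R^2$ on $B(R)$, and set
\[
\Phi(s)=\int_\eps^s(u+C_1R^2-s')^{-p/2}ds',\qquad f=\Phi([V_1]_\eps^u)/\Phi(u).
\]
Then $\cE_z(V_1)\geq\Phi(u)^2\int_{B(R)}|\na f|^2$, and $f=1$ on $Z'$. By \eqref{FK}, $\int_{B(R)}f^2=o(R^2)\int_{B(R)}|\na f|^2$. Cutting $f$ off on $B(R)\setminus B(R/2)$ therefore multiplies its Dirichlet integral by at most $1+o(1)$. It follows that
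\[
\int_{B(R)}|\na f|^2\geq(1-o(1))\begin{cases}r^{d-2}\capa\{Q\leq b\}&\text{if }d\geq3,\\ 2\pi/|\ln r|&\text{if }d=2.\end{cases}
\]
Finally, $\Phi(u)\sim2|\ln r|$ if $p=2$, and $\Phi(u)\to\frac2{2-p}(u-\eps)^{1-p/2}$ if $p<2$. For $d\geq3$ we also have $\capa\{Q\leq b^*\}\geq q\capa\{Q\leq b_z\}$ by scaling. Let $\eps,\eta\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{degen}}

\begin{proof}[Proof of Theorem \ref{degen}]
If one of the statements fails, there is a sequence with $\I>0$ along which $\J/\I$ is negligible compared with the stated rate. Each rate is $O(\lambda)$. By Lemma~\ref{apriori}, $\I=O(\beta)$, and so $\J=o(\beta\lambda)$.

For (i), Lemma~\ref{escape} gives $\int U\rho\leq2\delta+o(1)$ for every $\delta$. Then $\I=o(\beta)$ by Lemma~\ref{apriori}, a contradiction. For (ii), the contradiction comes from Proposition~\ref{bottom}.

For (iii), we have $E=o(1/\beta)$. As $\int\rho^2\leq Ca$, the set $\{\rho\geq1/2\}$ has volume at least $c/a$, and $V>-1/2$ on it. By \eqref{P} and \eqref{E}, $\ell(V\leq-1)\leq CaE\to0$. So a median $k$ of $\bar h$ on $M$ lies in $[-\beta,\delta\beta]$. Since $D(\bar h,k)\leq(\bar h-k)^2$, Lemma~\ref{reduce}, \eqref{P} and \eqref{hbar} give $\I\leq C\beta^p\J$, again a contradiction.
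\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound from a trap.} Let $z$ be a trap, $u=U(z)$ and $t=u+b_zr^2$. Consider functions $V\in H^1\cap L^\infty$ such that, for a fixed $\eta>0$,
\[
V=t\ \text{ on }Z=\{Q_z\leq(b_z+\eta)r^2\},\qquad U-V\geq cr^2\ \text{ outside }Z .
\]
For small fixed $s$, the mass of $\rho=\psi(\beta(V-U)+sa)$ tends to $0$ outside $Z$ and to $\int_0^{b_z+s}\omega_z$ on $Z$. Some $s=o(1)$ therefore makes $\rho$ a probability density. It satisfies $E\leq(1+o(1))\cE(V)$. Since $\min\U_\beta=o(\beta)$ by \cite[Proposition 1]{BMV}, it also satisfies $\I\geq(u-o(1))\beta$.

The following choices make $\lim\cE(V)/\kappa$, or an upper bound for it, arbitrarily close to $K_z$.
\begin{itemize}
\item In regime (a), add $b_zr^2$ to an almost optimal function for $\mathcal C_z$.
\item In regime (b), take $V=(u+r^2v(x/r))\vee(-1)$, with $v$ almost optimal for $\Gamma(Q_z,b_z)$.
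\item In regimes (c), (d), (e), let $f$ be the capacitary potential of $Z$ in $B(R)$, with $R$ as in Step~4 above. Put $\Phi(s)=\int_{-\eps}^s(t+\eta r^2/2-s')^{-p/2}ds'$ and $V=\Phi^{-1}(f\Phi(t))$. Then $\cE(V)\leq\Phi(t)^2\int|\na f|^2$, and we take $\eps$ and $\eta$ small.
\end{itemize}
Hence $\limsup c_\star(\beta)/\lambda\leq K_z/U(z)$. Applying Theorem~\ref{degen}(i) to these densities shows that $K_z>0$.

\smallskip
\emph{Upper bound from the global minimizers.} Suppose $K_0<\infty$. Let $b\in\cB$ be nonconstant and let $f$ be admissible for $\cQ(b)$. As before, $h=a(f+s)$ is the potential of a probability density for some $s=o(1)$. We have $\J\sim a\lambda_0\int U^{-p}|\na f|^2$. Since $\min h\leq k^*\leq\max h$, \eqref{Imin} and \eqref{DD} give $\I\geq a(\cF(b)-o(1))$. Hence $\limsup c_\star(\beta)/\lambda_0\leq K_0$.

\smallskip
\emph{Lower bound.} Put $\Lambda=\min_zK_z/U(z)$, and take a sequence with $\I>0$ and $\J/\I=O(\lambda)$. By the upper bound, it suffices to show that $\J\geq(1-o(1))\min(\lambda\Lambda,\lambda_0K_0)\,\I$ along a subsequence. By Lemma~\ref{apriori}, $\J=O(\beta\lambda)$. If $\J=o(\beta\lambda)$, Proposition~\ref{bottom} gives the result. We may thus assume $\J\asymp\beta\lambda$.

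By Lemmas~\ref{apriori} and \ref{droplet}, $\rho$ converges weakly to a measure $\sum q_z\delta_z$ carried by the local minimizers, and $\I/\beta\leq\sum q_zU(z)+o(1)$. In regime (a), apply Proposition~\ref{trap} to a trap maximizing $K_z$ among those with $q_z>0$. In the other regimes, sum its conclusion over these traps. In both cases
\[
\frac\J{\beta\lambda}\geq\sum_{z\ \rm trap}q_zK_z-o(1)\geq\Lambda\frac\I\beta-o(1).
\]
As $\J\asymp\beta\lambda$, this means $(1+o(1))\J\geq\lambda\Lambda\,\I$.
\end{proof}

\section{The validity domain for general penalizations}

In this section $\beta$ is fixed, and constants may depend on it. Let $N(s)=1$ if $d=1$, $N(s)=\ln s$ if $d=2$, and $N(s)=s^{1-2/d}$ if $d\geq3$.

\begin{theorem}[Which penalizations admit a functional inequality]\label{general}
Assume {\rm(A)} and {\rm(B)}, and let $\beta>0$.
\begin{itemize}
\item[(i)] There is a nondecreasing $\Omega$, positive on $(0,\infty]$, such that $\J\geq\Omega(\I)$, if and only if $N(\varphi(s))=O(\Theta(s)^2)$ as $s\to\infty$.
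\item[(ii)] $c_\star(\beta)>0$ if and only if $N(s)\varphi(s)=O(s\,\Theta(s)^2)$ as $s\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}[Examples and counterexamples]
For $s\geq1$ we have $\varphi(s)\leq s\varphi'(s)\leq s\Theta(s)$. So both conditions always hold if $d=1$. They hold in every dimension if $\varphi''(s)\asymp s^\alpha$ at infinity with $\alpha\geq-1$. For a counterexample, let $\varphi''$ be $s^{-2}$ at infinity, plus a bump of integral one in each interval $[s_j,s_j+1]$, where $\ln s_{j+1}\geq j^3s_j$. Then $\Theta(s_j)^2=o(\ln s_j)$, and no inequality \eqref{ineq} holds for any $d\geq2$.
\end{remark}

\begin{proof}
\emph{Sufficiency.} Write $D=D(h,k^*)$ and $q(S)=\int_{\{\rho>S\}}\rho\leq1$. For large $S$ we have $\varphi(\rho)/2\leq D\leq2\varphi(\rho)$ on $\{\rho>S\}$. Thus
\begin{equation}\label{qS}
q(S)\leq2S\,\I/\varphi(S),\qquad\text{where }S/\varphi(S)\to0 .
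\end{equation}
Given a large $S$, choose $S'$ with $\Theta(S')\geq2\Theta(S)$, so that $\Theta(\rho)\leq2f_S$ on $\{\rho>S'\}$. Let $S''\geq S'$.

The function $g=[h-k^*]_{-1}^1$ has the sign of $\rho-\mu$, and satisfies $\|\na g\|_2^2\leq C\J$ and $|g|\leq C|\rho-\mu|$. Moreover $|\rho-\mu|\leq C_{S''}|g|$ on $\{\rho\leq S''\}$, and $D\leq C_{S'}g^2$ on $\{\rho\leq S'\}$. One of $g_\pm$ vanishes on half of $M$, so its $L^2$ norm is at most $C\sqrt\J$. Since $\int(\rho-\mu)_+=\int(\rho-\mu)_-$, it follows that $\|g\|_1\leq C_{S''}\sqrt\J+Cq(S'')$. The Poincar\'e inequality then gives
\begin{equation}\label{low}
\int_{\{\rho\leq S'\}}D\leq C_{S''}\J+C_{S'}\,q(S'').
\end{equation}

Under the condition of (ii),
\[
\int_{\{\rho>S'\}}D\leq C\int_{\{\rho>S'\}}\frac\rho{N(\rho)}f_S^2\leq C\|\na f_S\|_2^2\leq C\J+Cq(S),
\]
with $C$ independent of $S$. The middle step uses \eqref{S} and $\int\rho=1$, through H\"older's inequality if $d\geq3$ and through $xy\leq x\ln x+e^y$ if $d=2$. The last step is \eqref{lev2}. So $\I$ is finite when $\J$ is. Choose $S$, and then $S''$, large. By \eqref{qS} and \eqref{low}, $\I\leq C\J+\I/2$.

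Under the condition of (i), we may assume $d\geq2$. It suffices to show that $\J\to0$ implies $\I\to0$, for then $\Omega(\eps)=\inf\{\J:\I\geq\eps\}$ works. By \eqref{lev2}, $\limsup\|\na f_S\|_2^2\leq CS^{-2/d}$. On $\{\rho>S'\}$, $D$ is at most $Cf_S^{2d/(d-2)}$ if $d\geq3$, and at most $C(e^{Cf_S^2}-1)$ if $d=2$. By \eqref{S}, $\limsup\int_{\{\rho>S'\}}D\leq\eps(S)$, where $\eps(S)\to0$ as $S\to\infty$. In particular $\I$ is eventually bounded, by \eqref{low}. Letting $S''\to\infty$ in \eqref{qS} and \eqref{low} gives $\limsup\I\leq\eps(S)$.

\smallskip
\emph{Necessity.} Let $d\geq3$, and suppose that a condition fails along a sequence $s\to\infty$. Put $R^d=1/\varphi(s)$ in case (i), and $R^d=\eps/s$ with a small fixed $\eps$ in case (ii). Use normal coordinates at a global minimizer of $U$, where $\mu>1$. Define $\sigma\geq1$ by $\Theta(\sigma)=\Theta(s)[2-|x|/R]_0^1$. Then $\int_{\{\sigma>1\}}\sigma\leq CsR^d$, which is small. Hence $\rho=\max(\psi(k-\beta U),\sigma1_{\{\sigma>1\}})$ is a continuous probability density for some $k$ close to $k^*$, and
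\[
\J\leq C\,\Theta(s)^2/N(R^{-d})+CsR^d,\qquad\I\geq cR^d\varphi(s).
\]
In case (i), $\J\to0$ while $\I\geq c$. In case (ii), $\J/\I\to0$.

If $d=2$, either failure forces $\Theta(s)=O(\ln s)$ along the sequence, because $\varphi(s)\leq s\Theta(s)$. Put $\alpha=2\Theta(s)/\ln s$, and let $s'$ minimize $\Theta(t)-\alpha\ln t$ on $[1,s]$. Then $s'\geq\sqrt s$. Also $\varphi'(s)-\varphi'(s'/2)\leq\Theta(s)\sqrt{2/s'}\to0$, so $\varphi(s')/s'\geq\varphi'(s'/2)/2\geq\varphi(s)/(3s)$. Define $R$ from $s'$ as above, and set
\[
\Theta(\sigma)=\big(\Theta(s')-3\alpha\ln_+(|x|/R)\big)_+ .
\]
The minimality of $s'$ gives $\sigma\leq s'\min(1,R^3/|x|^3)$ on $\{\sigma>1\}$. This set therefore shrinks to a point, and $\sigma$ has mass at most $Cs'R^2$ on it. The same density $\rho$ now satisfies $\J\leq C\Theta(s)^2/\ln s+Cs'R^2$ and $\I\geq cR^2\varphi(s')$, with the same conclusions.
\end{proof}

\section{Time-dependent swarm gradient methods}

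We return to $\varphi=\varphi_{m,2}$. We do not address the existence of solutions to \eqref{evol}. As in \cite[Section 2.4]{BMV}, we consider a solution for which $t\mapsto\U_{\beta_t}[\rho_t]$ is locally absolutely continuous, with derivative $-\J[\rho_t]+\dot\beta_t\int U\rho_t$. Recall that $\lambda=\beta^{-\gamma+o(1)}$, with $\gamma$ as in \eqref{gamma}.

\begin{theorem}[Global optimization, with a rate]\label{conv}
Assume {\rm(A)}, and let $\beta_t\to\infty$ be $C^1$ and nondecreasing. If $\int^\infty\lambda(\beta_t)\,dt=\infty$, then $\int U\rho_t\to\min U$. If moreover $U$ has a unique global minimizer, which is nondegenerate, and $\beta_t=t^\alpha$ for large $t$ with $0<\alpha<1/\gamma$, then
\[
\int U\rho_t-\min U=O\big(t^{-2\alpha/(d+2)}\big).
\]
\end{theorem}

\begin{proof}
Let $y=\U_{\beta_t}[\rho_t]/\beta_t\geq\int U\rho_t\geq0$. Since $\varphi\geq0$ and $\dot\beta_t\geq0$, we have $\dot y\leq-\J/\beta_t$. Suppose $y$ has a positive limit. As $\min\U_\beta=o(\beta)$, Theorem~\ref{degen}(i) gives $\dot y\leq-c\lambda(\beta_t)$ for large $t$, which is impossible.

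In the second case, testing with the uniform density on $B(r)$ gives $\min\U_\beta\leq Ca$. By Theorem~\ref{degen}(ii), $\dot y\leq-c\lambda(\beta_t)(y-Ct^{-2\alpha/(d+2)})$. Since $t\lambda(\beta_t)\to\infty$, every large multiple of $t^{-2\alpha/(d+2)}$ is a supersolution after a fixed time.
\end{proof}

On the circle, the first statement allows $\beta_t=t^{(1-m)/m}$, to be compared with the schedule $t^{(1-2m)/(6-3m)}$ of \cite{BMV}. We do not claim that the integral condition is necessary.

\end{document}
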